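\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\sHom}{\underline{\Hom}}

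\begin{document}
\title[Tame and wild blocks]
{Tame and wild blocks of finite dimensional modules
over simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of every block of finite
dimensional modules over the simple complex Lie superalgebras
which are not basic classical. In the Cartan and periplectic
types, all blocks are wild. A block of $\psq(n)$ is tame if and
only if its atypicality is $0$, $1$ or $3$, or its atypicality is $2$
and the reciprocals of the entries of its core have non-zero sum.
Together with the known basic classical case, this covers the whole
of Kac's list. We also prove the conjecture of Bagci, Kujawa and
Nakano that a block is wild as soon as it contains a simple module
whose support variety has dimension at least three.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

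\subsection{Motivation and formulation of the problem}\label{s1.1}

Finite dimensional modules over a simple Lie superalgebra are
usually not semi-simple. They split into blocks, and the first
question about a block is whether it is tame or wild, that is,
whether one can hope to list its indecomposable objects.

By \cite{Ka}, the simple finite dimensional complex Lie superalgebras
with non-zero odd part fall into four groups: the basic classical
ones, the periplectic ones $\mathfrak{spe}(n)$, the queer ones
$\psq(n)$, and those of Cartan type. For the first group, Germoni
conjectured that a block is tame exactly when its atypicality is at
most one. This is now known, see \cite{Ge1,Ge2,GrS,Mar}. The other
simple Lie superalgebras are listed as an open problem by Leites in
\cite{Le}.

Here the closest earlier results are the following. Shomron proved
in \cite{Sh} that all blocks of $W(n)$, for $n\geq 3$, are wild. The
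blocks of $\q(2)$ were described in \cite{Maz}, and those of $\q(3)$
and $\sq(3)$ by Grantcharov and Serganova in \cite{GS}. Equivalences
between blocks of $\q(n)$ were found in \cite{Se,BD}. As we will see,
these equivalences do not descend to the simple superalgebra $\psq(n)$.

A homological test for wildness was proposed by Bagci, Kujawa and
Nakano. Their \cite[Conjecture~8.9.1]{BaKN} says that, for a Lie
superalgebra of classical or Cartan type, a block is wild if it
contains a simple module whose support variety has dimension at least
three. The prototype is Rickard's criterion \cite{Ri} for
self-injective algebras; see \cite{Fa} for finite group schemes and
\cite{BEPW} for finite tensor categories. These papers deal with
finitely many simple objects, while the blocks of interest to us have
infinitely many.

In this paper we find the representation type of all blocks in the
three remaining groups and prove the conjecture from \cite{BaKN}.

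\subsection{Setup and results}\label{s1.2}

We consider a finite dimensional Lie superalgebra $\g$ with
$\g_{\bar 0}=\fr\ltimes\fu$, where $\fr$ is reductive and $\fu$ is
nilpotent, and the category $\cF(\g)$ of finite dimensional modules
on which $\fr$ acts semi-simply and $\fu$ acts nilpotently.
Our results are as follows.
\begin{itemize}
\item If $\dim\fu\geq 2$, then every block of $\cF(\g)$ is wild.
This covers all four Cartan series, see Theorem~\ref{thm-cartan}.
\item If $\fu=0$ and $\g_{\bar 1}=\g^-\oplus\g^+$ comes from a
$\bZ$-grading with $\dim\g^+-\dim\g^-\geq 3$, then every block is wild.
This covers $\mathfrak{spe}(n)$, see Theorem~\ref{thm-peri}.
\item The type of a block of $\sq(n)$ or $\psq(n)$ is determined by
its atypicality and by whether a certain sum of reciprocals vanishes,
see Theorem~\ref{thm-queer}. Two equivalent blocks of $\q(8)$ can
give a tame and a wild block of $\psq(8)$, see Example~\ref{ex-queer}.
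\item The conjecture of Bagci, Kujawa and Nakano holds, even for
modules which are not simple, see Theorem~\ref{thm-bkn}.
\end{itemize}

To prove wildness, we attach to a block two sequences of infinite
non-negative integer matrices. The first records radical layers and
the second records extension groups. For a tame block, the $j$-th
matrices in these sequences have norm at most $2$ and at most $j+1$,
respectively. Lower bounds for the norms come from applying the matrices to
the vector of dimensions of simple modules. This use of a positive
vector is borrowed from the theory of additive functions on infinite
Dynkin diagrams, see \cite{HPR,EK}. In the Cartan and periplectic
types, the argument needs no description of the blocks or of the
simple characters.

\subsection{Structure of the paper}\label{s1.3}

Section~\ref{s2} fixes the setup and recalls what we need about tame
algebras. The norm estimates are proved in Section~\ref{s3}.
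Sections~\ref{s4}, \ref{s5} and \ref{s6} treat the Cartan, periplectic
and queer types, respectively. Section~\ref{s7} puts the cases together.

\section{Modules over Lie superalgebras and representation type}\label{s2}

\subsection{Setup}\label{s2.1}

The ground field is $\bC$. Modules are $\bZ/2$-graded, morphisms are
even, $\Pi$ is the parity change and $\ell(M)$ is the length of $M$.

Let $\g$ be a finite dimensional Lie superalgebra with
$\g_{\bar 0}=\fr\oplus\fu$. We assume that $\fr$ is a reductive
subalgebra which acts semi-simply on $\g$, and that $\fu$ is an ideal of
$\g_{\bar 0}$ which acts nilpotently on $\g$. We call $\g$
{\em classical} if $\fu=0$. The category $\cF=\cF(\g)$ is as in
Subsection~\ref{s1.2}, and all extension groups are taken in $\cF$.
A {\em block} is a minimal non-zero $\Pi$-stable direct summand of
$\cF$. Requiring $\Pi$-stability at most joins two equivalent
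summands, so it has no effect on the representation type.

\subsection{Simple modules}\label{s2.2}

Let $J$ be the augmentation ideal of $U(\fu)$. We view $U(\fu)$ as the
$\g_{\bar 0}$-module $U(\g_{\bar 0})\otimes_{U(\fr)}\bC$. Set
$N:=\dim\Lambda\g_{\bar 1}$ and fix $c>0$ with $J^c\Lambda\g_{\bar 1}=0$.
For a $\g_{\bar 0}$-module $V$, put
$\mathrm{I}(V):=U(\g)\otimes_{U(\g_{\bar 0})}V$. By the PBW theorem,
\begin{equation}\label{eq-pbw}
\mathrm{I}(V)\cong\Lambda\g_{\bar 1}\otimes V
\quad\text{as $\g_{\bar 0}$-modules}.
\end{equation}
If $V$ is a simple $\fr$-module of highest weight $\lambda$ and $E$ is
a finite dimensional semi-simple $\fr$-module, then $E\otimes V$ has
at most $\dim E$ simple summands. Their highest weights differ from
$\lambda$ by weights of $E$. In particular, $\mathrm{I}$ sends simple
modules to modules of length at most $N$.

For each simple $S\in\cF$, fix a simple $\g_{\bar 0}$-submodule
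$V_S\subset S$ and let $\lambda_S$ be its highest weight. Then
$\fu V_S=0$ and $S$ is a quotient of $\mathrm{I}(V_S)$. Therefore
\begin{equation}\label{eq-simple}
J^cS=0,\qquad \dim V_S\leq\dim S\leq N\dim V_S,
\end{equation}
and each fibre of the map $S\mapsto\lambda_S$ has at most $2N$ elements.

\subsection{Projective covers}\label{s2.3}

The ideal $J^{cj}$ kills all modules of Loewy length at most $j$. On
such modules, the exact functor $\Hom_\fr(V_S,{}_-)$ is therefore
isomorphic to $\Hom_\g(X,{}_-)$, where
\begin{equation}\label{eq-cover}
X=\mathrm{I}\big(U(\fu)/J^{cj}\otimes V_S\big).
\end{equation}
Hence $S$ has a projective cover $Q_j(S)$ in the category of modules
of Loewy length at most $j$, namely a summand of $X/\rad^jX$.

If $\g$ is classical, then $\mathrm{I}(V_S)$ is projective in $\cF$.
So $S$ has a projective cover $P(S)$ in $\cF$, and
$\dim P(S)\leq N\dim S$. In this case the projective objects of $\cF$
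are exactly the injective ones, see \cite{BoKN2}. We write $\Omega$
for the syzygy functor and $\sHom$ for morphisms in the stable category.

\subsection{Tame and wild blocks}\label{s2.4}

For $M\in\cF$, let $A_M$ be the image of $U(\g)\rtimes\bZ/2$ in
$\mathrm{End}_\bC(M)$. A block $\cB$ is the union of the categories
$A_M$-mod, for $M\in\cB$. We call $\cB$ {\em tame} if all these
algebras are tame, where finite type counts as tame. Otherwise some
$A_M$ is wild, by \cite{Dr}, and we call $\cB$ {\em wild}.

We will detect wildness by counting parameters, as in \cite{dlP}. Let
$W\subset Q$ and $Y$ be objects of $\cB$. For $t>0$ and
$\varphi\in\Hom(W^t,Y^t)$, consider the pushout
\begin{displaymath}
M_\varphi:=(Q^t\oplus Y^t)/\{(w,-\varphi(w))\,:\,w\in W^t\}.
\end{displaymath}
A graded vector space complement to $W$ in $Q$ identifies each
$M_\varphi$ with $Y^t\oplus(Q/W)^t$. The action is then block
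triangular, and only the off-diagonal block depends on $\varphi$.
This dependence is linear.

\begin{lemma}\label{lem-count}
Let $\cB$ be tame. Assume that, for each $t>0$, there is a subspace
$X_t\subset\Hom(W^t,Y^t)$ of dimension $\alpha t^2$ such that all the sets
$\{\psi\in X_t:M_\psi\cong M_\varphi\}$ have dimension at most
$\beta t^2$. Then $\alpha\leq\beta$.
\end{lemma}

\begin{proof}
All $M_\varphi$ are modules of dimension $d=t\dim(Y\oplus Q/W)$ over
the tame algebra $A_{Q\oplus Y}$. Such a module has at most $d$
indecomposable summands, and these lie in finitely many
one-parameter families. Hence all $d$-dimensional modules occur in an
algebraic family $(M_z)_{z\in Z}$ with $\dim Z\leq d$. The constructible
set $\{(\varphi,z):M_\varphi\cong M_z\}$ maps onto $X_t$, and its fibres
over $Z$ have dimension at most $\beta t^2$. So
$\alpha t^2\leq\beta t^2+d$ for all $t$, while $d$ is linear in $t$.
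\end{proof}

For tameness we use biserial algebras. Let us call a module $P$
{\em biserial} if it is simple, or if it has simple top and simple socle
and $\rad P/\soc P$ is a direct sum of at most two uniserial modules.

\begin{lemma}\label{lem-biserial}
Let $\g$ be classical. If all indecomposable projectives in $\cB$ are
biserial, then $\cB$ is tame. This applies, in particular, if they
all have length at most $4$.
\end{lemma}

\begin{proof}
For $M\in\cB$, let $P$ be the sum of the projective covers of the
composition factors of $M$, and set $A=\mathrm{End}(P)^{\mathrm{op}}$.
The indecomposable projective and injective $A$-modules are images
of biserial modules under the Serre quotient functor $\Hom(P,{}_-)$.
Hence the radical of each indecomposable projective left or right
$A$-module is a sum of two uniserial modules whose intersection is
simple or zero. Such algebras are tame by \cite{CB}. Finally, $A_M$ is
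Morita equivalent to a quotient of $A$.
\end{proof}

\section{Matrices attached to a block}\label{s3}

\subsection{The dimension vector}\label{s3.1}

Fix a block $\cB$ and let $I$ be the set of isomorphism classes of its
simple objects. For a non-negative $I\times I$-matrix $T$, we denote by
$\|T\|\in[0,\infty]$ its norm on $\ell^2(I)$. This is the supremum of
$x^{\top}Ty$ over finitely supported non-negative vectors $x,y$ with
$|x|=|y|=1$.

We say that $T$ is {\em local} if the set
$\{\lambda_{S'}-\lambda_S:T(S,S')\neq 0\}$ is finite. Sums and products
of local matrices are local. A local matrix with bounded entries has
bounded row and column sums, so its norm is finite.

\begin{lemma}\label{lem-pf}
Let $T$ be local and let $\kappa\geq 0$ be such that
\begin{displaymath}
\sum_{S'\in I}T(S,S')\dim S'\geq\kappa\dim S,\quad\text{for all }S\in I.
\end{displaymath}
Then $\|T\|\geq\kappa$.
\end{lemma}

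\begin{proof}
Fix $S$ and let $I_j=\{S':T^j(S,S')\neq 0\}$. For $S'\in I_j$, the
weight $\lambda_{S'}-\lambda_S$ is a sum of $j$ elements of a fixed
finite set. Hence $|I_j|$ is bounded by a polynomial in $j$. By
\eqref{eq-simple} and Weyl's dimension formula, so is $\dim S'$, for
$S'\in I_j$. Iterating the assumption, we get
\begin{displaymath}
\kappa^j\leq\sum_{S'\in I_j}T^j(S,S')\dim S'\leq
\|T\|^j\Big(\sum_{S'\in I_j}(\dim S')^2\Big)^{1/2}.
\end{displaymath}
Now take $j$-th roots and let $j\to\infty$.
\end{proof}

\subsection{Radical layers}\label{s3.2}

For $j\geq 0$, define
\begin{displaymath}
R_j(S,S'):=[\rad^jQ_{j+1}(S):S'].
\end{displaymath}
These matrices are local, by \eqref{eq-pbw} and \eqref{eq-cover}. The
matrix $R_0$ is the identity, and $R_1$ is the adjacency matrix of the
$\Ext^1$-quiver of $\cB$. The composition multiplicities of the modules
$Q_j(S)$ are given by $R_0+\dots+R_{j-1}$.

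\begin{proposition}\label{prop-layers}
If $\cB$ is tame, then $\|R_j\|\leq 2$, for all $j$.
\end{proposition}

\begin{proof}
Let $j\geq 1$ and let $x,y$ be finitely supported non-negative integer
vectors. Set
\begin{displaymath}
Q=\bigoplus_S Q_{j+1}(S)^{x_S},\qquad W=\rad^jQ,\qquad
Y=\bigoplus_S S^{y_S}.
\end{displaymath}
Then $\dim\Hom(W,Y)=x^{\top}R_jy$. The group $\Aut(Q)\times\Aut(Y)$ acts
on $\Hom(W,Y)$. A map $Q\to\rad Q$ kills $W$, so this action factors
through the group $\Aut(Q/\rad Q)\times\Aut(Y)$, of dimension
$|x|^2+|y|^2$.

Since $Y$ is semi-simple, we have
$M_\varphi\cong Q/\ker\varphi\oplus\operatorname{coker}\varphi$. Assume that
$M_\varphi\cong M_\psi$ and
$\operatorname{coker}\varphi\cong\operatorname{coker}\psi$. By the
Krull-Schmidt theorem, $Q/\ker\varphi\cong Q/\ker\psi$. As $Q$ is a
projective cover of both modules, this isomorphism lifts to some
$\gamma\in\Aut(Q)$. The maps $\varphi$ and $\psi\gamma|_W$ have the same
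kernel, so they differ by an automorphism of $Y$. Thus $\varphi$ and
$\psi$ lie in one orbit.

There are only finitely many possible cokernels, so each set
$\{\psi:M_\psi\cong M_\varphi\}$ has dimension at most $|x|^2+|y|^2$.
The same argument applies to $tx$ and $ty$. By Lemma~\ref{lem-count},
$x^{\top}R_jy\leq|x|^2+|y|^2$. By scaling and continuity, this extends
to real vectors.
\end{proof}

In other words, the components of the bipartite graph defined by $R_j$ are
simply laced Dynkin diagrams, finite, affine or infinite. For $j=1$,
this is the familiar condition on the separated quiver.

\subsection{Extension groups}\label{s3.3}

In the rest of this section, $\g$ is classical. Define
\begin{displaymath}
E_j(S,S'):=\dim\Ext^j(S,S').
\end{displaymath}
This is the multiplicity of $P(S')$ in the $j$-th term of a minimal
projective resolution of $S$. Since $P(S)$ is a summand of
$\mathrm{I}(V_S)$, induction on $j$ shows that $E_j$ is local.

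\begin{lemma}\label{lem-ext}
If $\cB$ is tame, then, for all $X,Y\in\cB$, we have
\begin{displaymath}
\dim\Ext^1(X,Y)\leq\dim\sHom(X,X)+\dim\sHom(Y,Y)+\dim\sHom(Y,X).
\end{displaymath}
\end{lemma}

\begin{proof}
Denote the right hand side by $\beta$. Let $Q$ be a projective cover of
$X$ and $W=\Omega X$. Choose a subspace of $\Hom(W,Y)$ which maps
isomorphically onto $\Ext^1(X,Y)$, and identify these two spaces. For
$\varphi$ in this subspace, we have an exact sequence
\begin{displaymath}
0\to Y\overset{\iota}{\longrightarrow}M_\varphi
\overset{\pi}{\longrightarrow}X\to 0.
\end{displaymath}
Let $F$ be the locally closed set of all $\varphi$ for which
$M_\varphi$ lies in a given isomorphism class. We give it the reduced
structure. Let $\eta$ be a tangent vector to $F$ at $\varphi$ and put
$M=M_\varphi$. The derivative of the action along $\eta$ is a cocycle
which represents $\iota_*\pi^*\eta\in\Ext^1(M,M)$. It is tangent to the
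orbit of $M$ under base change, so it is a coboundary. Hence
$\eta\in\ker(\iota_*\pi^*)$.

Maps which factor through projective-injective objects induce zero on
$\Ext^1$. So we have exact sequences
\begin{gather*}
\sHom(Y,Y)\to\Ext^1(X,Y)\overset{\pi^*}{\longrightarrow}\Ext^1(M,Y),\\
\sHom(M,X)\to\Ext^1(M,Y)\overset{\iota_*}{\longrightarrow}\Ext^1(M,M),\\
\sHom(X,X)\to\sHom(M,X)\to\sHom(Y,X).
\end{gather*}
They give $\dim\ker(\iota_*\pi^*)\leq\beta$, and thus $\dim F\leq\beta$.
The same argument applies to $X^t$ and $Y^t$, and
Lemma~\ref{lem-count} finishes the proof.
\end{proof}

\begin{proposition}\label{prop-ext}
If $\cB$ is tame, then $\|E_j\|\leq j+1$, for all $j$.
\end{proposition}

\begin{proof}
For $j\leq 1$, we have $E_j=R_j$, and the claim follows from
Proposition~\ref{prop-layers}. Let $j\geq 1$. Apply Lemma~\ref{lem-ext}
to $X=\Omega^j(\bigoplus S^{x_S})$ and $Y=\bigoplus S^{y_S}$. The left
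hand side equals $x^{\top}E_{j+1}y$. As $\Omega$ is an equivalence of the
stable category, the first two terms on the right are at most $|x|^2$
and $|y|^2$. The module $X$ embeds into the $(j-1)$-st term of a minimal
projective resolution of $\bigoplus S^{x_S}$. Hence the third term is at
most $x^{\top}E_{j-1}y'$, where $y'_S=y_{\soc P(S)}$. Since
$S\mapsto\soc P(S)$ is a permutation of $I$, we have $|y'|=|y|$. It
follows that $\|E_{j+1}\|\leq\|E_{j-1}\|+2$.
\end{proof}

The bound is attained by the abelian Lie superalgebra of dimension $(0|2)$.

\subsection{Support varieties}\label{s3.4}

By \cite{BoKN1}, the relative cohomology ring
$H^\bullet(\g,\g_{\bar 0};\bC)$ is the finitely generated algebra $H$ of
$\g_{\bar 0}$-invariant polynomials on $\g_{\bar 1}$. For $M\in\cF$,
tensoring with $M$ gives maps $H^j\to\Ext^j(M,M\oplus\Pi M)$. Their
kernels form an ideal, and the zero set of this ideal is the
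{\em support variety} $\mathcal{V}(M)$.

\begin{corollary}\label{cor-support}
If $\cB$ is tame and $M\in\cB$, then $\dim\mathcal{V}(M)\leq 2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-ext}, all entries of $E_j$ are at most $j+1$.
So the image of $H^j$ has dimension at most $2(j+1)\ell(M)^2$. A finitely
generated commutative graded algebra with linearly bounded Hilbert
function has Krull dimension at most $2$.
\end{proof}

\section{Blocks in Cartan type}\label{s4}

\subsection{Large modules with simple top}\label{s4.1}

Set $C:=\dim U(\fu)/J^c$.

\begin{lemma}\label{lem-large}
For every simple $S$ and every $m>0$, we have
\begin{displaymath}
\dim Q_{N(m+c)}(S)\geq\frac{\dim U(\fu)/J^m}{C}\,\dim S.
\end{displaymath}
\end{lemma}

\begin{proof}
The module $M=\mathrm{I}(U(\fu)/J^{m+c}\otimes V_S)$ maps onto $S$. It
has a filtration with $m+c$ subquotients, each induced from a semi-simple
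$\g_{\bar 0}$-module. So its Loewy length is at most $N(m+c)$.

We claim that $M/J^mM$ is free over $U(\fu)/J^m$. Put
$E=\Lambda\g_{\bar 1}\otimes V_S$, so that $J^cE=0$. By \eqref{eq-pbw},
the $\fu$-module $M$ is the quotient of the free module $E\otimes U(\fu)$
by $E\otimes J^{m+c}$. In Sweedler's notation, with $\mathtt{s}$ the
antipode,
\begin{displaymath}
e\otimes a=\sum a_{(2)}\cdot\big(\mathtt{s}(a_{(1)})e\otimes 1\big).
\end{displaymath}
For $a\in J^{m+c}$, the coproduct of $a$ lies in
$\sum_iJ^i\otimes J^{m+c-i}$, and the terms with $i\geq c$ contribute
zero. Hence $E\otimes J^{m+c}\subset J^m(E\otimes U(\fu))$, which proves
the claim.

Let $Q$ be minimal among the submodules of $M$ which map onto $S$. Then
$Q$ has top $S$, so it is a quotient of $Q_{N(m+c)}(S)$. Choose
$v_1,\dots,v_t\in Q$ which map to a basis of $S/JS$. These vectors are
linearly independent in $M/JM$. Therefore they form part of a basis of
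$M/J^mM$ over the local algebra $U(\fu)/J^m$, and
$\dim Q\geq t\dim U(\fu)/J^m$. On the other hand, their images generate
$S$ over $U(\fu)/J^c$, so $\dim S\leq tC$.
\end{proof}

\subsection{Statement}\label{s4.2}

\begin{theorem}\label{thm-cartan}
If $\dim\fu\geq 2$, then every block of $\cF(\g)$ is wild. In
particular, this holds for $W(n)$ with $n\geq 3$, for $S(n)$ with
$n\geq 4$, for $\widetilde{S}(n)$ with even $n\geq 4$, and for $H(n)$ with
$n\geq 5$.
\end{theorem}

\begin{proof}
A nilpotent Lie algebra of dimension at least two has a two-dimensional
abelian quotient. Hence $\dim U(\fu)/J^m\geq m^2/2$. By
Lemmata~\ref{lem-pf} and \ref{lem-large}, in every block we have
\begin{displaymath}
\|R_0+R_1+\dots+R_{N(m+c)-1}\|\geq\frac{m^2}{2C}.
\end{displaymath}
In a tame block, the left hand side is at most $2N(m+c)$, by
Proposition~\ref{prop-layers}. This is impossible for large $m$.

For the listed superalgebras, take as $\fr$ the linear vector fields and
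as $\fu$ the even vector fields of positive degree. Here we use that
$\widetilde{S}(n)$ and $S(n)$ have the same even part. In each case, the
degree two component of $\fu$ is a non-trivial module over the semi-simple
algebra $[\fr,\fr]$. So $\dim\fu\geq 2$.
\end{proof}

\section{Blocks in periplectic type}\label{s5}

\subsection{Resolutions of Kac modules}\label{s5.1}

In this section, $\g$ is classical and has a $\bZ$-grading
$\g=\g^-\oplus\g_{\bar 0}\oplus\g^+$ in degrees $-1,0,1$. Set
$b=\dim\g^-$ and $r=\dim\g^+-b$, and assume that $r>0$.

The algebra $U(\g^+)=\Lambda\g^+$ is local. So we may choose each $V_S$
inside the $\g^+$-invariants of $S$. Then $S$ is a quotient of the Kac
module
\begin{displaymath}
K(S):=U(\g)\otimes_{U(\g_{\bar 0}\oplus\g^+)}V_S\cong\Lambda\g^-\otimes V_S.
\end{displaymath}
By Nakayama's lemma, a proper submodule of $K(S)$ cannot map onto the
simple $\g_{\bar 0}$-module $K(S)/\g^-K(S)$. Hence it lies in $\g^-K(S)$.
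So $K(S)$ has simple top and belongs to the block of $S$.

\begin{lemma}\label{lem-kac}
For any projective resolution $P_\bullet$ of $K(S)$ and any $m\geq b$,
we have
\begin{displaymath}
\sum_{j=m-b}^m\dim P_j\geq\binom{m+r-1}{r-1}\dim V_S.
\end{displaymath}
\end{lemma}

\begin{proof}
By the PBW theorem, projective objects of $\cF$ are free over
$\Lambda\g^+$. So $\dim P_j\geq\dim T_j$, where
$T_j=\mathrm{Tor}_j^{\Lambda\g^+}(\bC,K(S))$.

The $\Lambda\g^+$-module $K(S)$ is graded, with Hilbert series
$(1+z^{-1})^b\dim V_S$. Since $\bC$ has a linear resolution, $T_j$ is
concentrated in degrees $j-b,\dots,j$. The alternating sum of the Hilbert
series of the $T_j$ equals
\begin{displaymath}
\frac{(1+z^{-1})^b}{(1+z)^{b+r}}\dim V_S=\frac{z^{-b}}{(1+z)^r}\dim V_S.
\end{displaymath}
The coefficient of $z^{m-b}$ is $\pm\binom{m+r-1}{r-1}\dim V_S$, and only
$T_{m-b},\dots,T_m$ contribute to it.
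\end{proof}

\subsection{Statement}\label{s5.2}

\begin{theorem}\label{thm-peri}
If $\dim\g^+-\dim\g^-\geq 3$, then every block of $\cF(\g)$ is wild. In
particular, this holds for $\mathfrak{pe}(n)$ and $\mathfrak{spe}(n)$
with $n\geq 3$.
\end{theorem}

\begin{proof}
Fix a block and put $D(S,S')=[K(S):S']$. As $K(S)$ is a quotient of
$\mathrm{I}(V_S)$, the matrix $D$ is local and has bounded entries. So
$\|D\|<\infty$. By the horseshoe lemma, $K(S)$ has a projective resolution
in whose $j$-th term $P(S')$ occurs $(DE_j)(S,S')$ times.

Let $T=D(E_{m-b}+\dots+E_m)$. Recall that $\dim P(S')\leq N\dim S'$ and
$\dim S\leq N\dim V_S$. Hence Lemmata~\ref{lem-kac} and \ref{lem-pf} give
\begin{displaymath}
\|T\|\geq\frac{1}{N^2}\binom{m+r-1}{r-1}.
\end{displaymath}
For $r\geq 3$, this grows at least quadratically in $m$. In a tame block,
however, Proposition~\ref{prop-ext} gives $\|T\|\leq\|D\|(b+1)(m+1)$.

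In the periplectic case, $\g^+=S^2\bC^n$ and
$\g^-=\Lambda^2(\bC^n)^*$, so $r=n$.
\end{proof}

\section{Blocks in queer type}\label{s6}

\subsection{Weights and blocks for $\q(n)$}\label{s6.1}

Let $n\geq 2$. Both the even and the odd part of $\q(n)$ are copies of
$\mathfrak{gl}_n$. The ideal $\sq(n)$ consists of the elements whose odd
component has trace zero, and $\psq(n)$ is its quotient by the even
scalars. We write $\overline{H}_1,\dots,\overline{H}_n$ for the odd
diagonal matrix units. Our reference for generalities is
\cite[Section~2]{GS}.

Up to $\Pi$, the simple objects of $\cF(\q(n))$ are the highest weight
modules $L(\lambda)$, where $\lambda_i-\lambda_{i+1}\in\bZ_{\geq 0}$ and
the only entry which may repeat is $0$. Delete from $\lambda$ all zeros
and all pairs of entries $a,-a$. The set of remaining entries is the
{\em core} of $\lambda$. The number $k$ of deleted entries is the
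{\em atypicality} of $\lambda$. Note that, with this convention, each
pair contributes $2$. We also set
\begin{displaymath}
\sigma:=\sum_{a\in\mathrm{core}}\frac{1}{a}.
\end{displaymath}
Two simple modules lie in the same block if and only if their highest
weights have the same core and their entries are congruent modulo $\bZ$,
see \cite{Pe,Se,BD}. So $k$ and $\sigma$ are invariants of a block. If
$k>0$, then the entries are either integers or lie in $\frac12+\bZ$. We
call the block {\em integral} or {\em half-integral}, respectively.

\subsection{Known structure of the blocks}\label{s6.2}

It is convenient to be able to adjoin an odd involution to all modules.
For $\varepsilon\in\{0,1\}$, put
\begin{displaymath}
\g=\q(n)\oplus\q(1)^{\varepsilon}\qquad\text{and}\qquad
\g'=\sq(n)\oplus\q(1)^{\varepsilon}.
\end{displaymath}
If $\varepsilon=1$, we only consider modules on which the identity matrix
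of $\q(1)$ acts as $1$. These form a category equivalent to that of
ungraded modules over $\q(n)$, respectively $\sq(n)$. Hence the set of
blocks and their representation types do not depend on $\varepsilon$, see
\cite[Section~2]{HKN}. We keep the notation $L(\lambda)$ and write
$P(\lambda)$ for its projective cover.

We say that a block of $\g$ is {\em even} or {\em odd} according to the
parity of $n-k+\varepsilon$. It is odd exactly when its simple objects
satisfy $S\cong\Pi S$. We are free to make any given block even or odd.

We use the following results from the literature.
\begin{enumerate}[$($Q1$)$]
\item If $k=0$, then the block is semi-simple, see \cite{Pe}.
\item An even integral block is equivalent to the principal block of
$\q(k)$. An odd integral block is equivalent to the standard block of
$\q(k+1)$, that is, to the block of the natural module. See
\cite[Theorem~5.8]{Se} and, for the passage between the two parities,
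\cite[Section~5]{GS}. These equivalences commute with $\Pi$. We only use
them to read off quivers and the structure of individual projective modules.
\item The standard block of $\q(3)$ is tame, with simple objects
$S_0,S_1,\dots$. Its quiver has arrows in both directions between $S_i$
and $S_{i+1}$, and its only loop is at $S_0$. We have
\begin{gather*}
[P(S_0)]=4[S_0]+2[S_1],\qquad [P(S_1)]=2[S_0]+2[S_1]+[S_2],\\
[P(S_i)]=[S_{i-1}]+2[S_i]+[S_{i+1}],\quad\text{for }i\geq 2,
\end{gather*}
see \cite[Theorem~2.8 and Appendix~A]{GS}.
\item The quiver of the principal block of $\q(3)$ has an arrow
$\theta:S\to\Pi S$ at each vert. These arrows commute with all other
arrows and satisfy $\theta^2=0$. The quotient by all $\theta$ is the
principal block of $\sq(3)$. The latter is special biserial and
self-injective, and has no arrows $S\to\Pi S$. See
\cite[Theorems~2.7 and 2.8]{GS}.
\item Up to parity, a half-integral block with $k=2d$ is described by the
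generalized Khovanov arc algebra $K_d^{+\infty}$, see
\cite[Theorem~5.21]{BD}. By \cite{BS}, the vertices of its quiver are the
$d$-element subsets of $\bZ_{\geq 0}$. A subset without consecutive
elements is joined, in both directions, to each subset obtained by
increasing one of its elements by $1$. For $d=1$, all indecomposable
projectives have length at most $4$.
\end{enumerate}

\subsection{Restriction to $\sq(n)$}\label{s6.3}

Let $\Ind$ and $\Res$ denote induction and restriction between $\g'$ and
$\g$. Since $\g'$ is an ideal of codimension $(0|1)$, there are exact
sequences
\begin{equation}\label{eq-indres}
\begin{gathered}
0\to M'\to\Res\Ind M'\to\Pi M'\to 0,\\
0\to\Pi M\to\Ind\Res M\to M\to 0.
\end{gathered}
\end{equation}
Both functors preserve projectives. For $\Ind$, this holds by adjunction.
For $\Res$, it then follows from the first sequence, as every projective
$\g$-module is a summand of a module induced from $\g_{\bar 0}$.

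Let $L'(\lambda)$ be a simple submodule of $\Res L(\lambda)$ and let
$P'(\lambda)$ be its projective cover. As $L(\lambda)$ is a quotient of
$\Ind L'(\lambda)$, the module $\Res L(\lambda)$ is either simple or an
extension of $\Pi L'(\lambda)$ by $L'(\lambda)$. So $L'(\lambda)$ has
highest weight $\lambda$. By \eqref{eq-indres}, every simple $\g'$-module
is, up to $\Pi$, of this form.

\begin{lemma}\label{lem-arrows}
Let $\lambda\neq\mu$. If $\Ext^1(L(\lambda),L(\mu))\neq 0$, then
$\Ext^1(L'(\lambda),L'(\mu)\oplus\Pi L'(\mu))\neq 0$. Moreover, the blocks
of $\g$ and of $\g'$ define the same partition of the highest weights.
\end{lemma}

\begin{proof}
Suppose that the second group is zero. Then any extension $M$ of
$L(\lambda)$ by $L(\mu)$ splits over $\g'$. A $\g'$-complement to $L(\mu)$
generates a $\g$-submodule which is a quotient of $\Ind\Res L(\lambda)$.
By \eqref{eq-indres}, this submodule meets $L(\mu)$ trivially, so $M$
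splits over $\g$.

For the last claim, it remains to note that $P'(\lambda)$ is, up to $\Pi$,
a summand of $\Res P(\lambda)$. So, if $L'(\mu)$ occurs in $P'(\lambda)$,
then $L(\mu)$ or $\Pi L(\mu)$ occurs in $P(\lambda)$.
\end{proof}

We write $\cB'$ for the block of $\g'$ which corresponds to a block $\cB$
of $\g$. The next lemma rests on the analysis of Clifford modules in
\cite[Lemma~2.1]{GS}.

\begin{lemma}\label{lem-res}
Let $L(\lambda)\in\cB$.
\begin{enumerate}[$($a$)$]
\item\label{res-a} If $\lambda$ has a zero entry, then $\Res L(\lambda)$
is simple, and $L'(\lambda)\cong\Pi L'(\lambda)$ if and only if
$L(\lambda)\cong\Pi L(\lambda)$. Further, $\Ind L'(\lambda)$ is a
non-split extension of $L(\lambda)$ by $\Pi L(\lambda)$.
\item\label{res-b} If $\lambda$ has no zero entry and $\sigma\neq 0$, then
$\Res L(\lambda)$ is semi-simple. If $\cB$ is odd, then it equals
$L'(\lambda)\oplus\Pi L'(\lambda)$, and the two summands are not isomorphic.
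\item\label{res-c} If $\lambda$ has no zero entry and $\sigma=0$, then
$\Res L(\lambda)$ is a non-split extension of $\Pi L'(\lambda)$ by
$L'(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\h\subset\g$ be the diagonal subalgebra and $\h'=\h\cap\g'$. The
highest weight space $v$ of $L(\lambda)$ is a simple module over the
Clifford superalgebra of the form $\lambda([{}_-,{}_-])$ on $\h_{\bar 1}$.
All composition factors of $\Res L(\lambda)$ have highest weight
$\lambda$. Hence $\Res L(\lambda)$ has the same length as the
$\h'$-module $v$, and one is semi-simple if and only if the other is.

If $\lambda_i=0$, then $\overline{H}_i$ lies in the radical of the form
and so kills $v$. As $\h=\h'\oplus\bC\overline{H}_i$, both $v$ and $\Pi v$
are simple over $\h'$, and any $\h'$-isomorphism between them is an
$\h$-isomorphism. This gives the first two claims of \eqref{res-a}. By
adjunction, $\Ind L'(\lambda)$ then has simple top, which gives the third.

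If $\lambda$ has no zero entry, then the form is non-degenerate, of rank
$n+\varepsilon$, and $\sum_i1/\lambda_i=\sigma$. The orthogonal complement
of the hyperplane $\h'_{\bar 1}$ is spanned by
$w=\sum_i\overline{H}_i/\lambda_i$. Note that $w\in\h'$ if and only if
$\sigma=0$.

If $\sigma\neq 0$, then the form is non-degenerate on $\h'_{\bar 1}$, so $v$
is semi-simple over $\h'$. As $k$ is even, $\cB$ is odd exactly when
$n+\varepsilon$ is odd. In that case, $v$ restricts to the sum of the two
simple modules of a Clifford superalgebra of even rank. This proves
\eqref{res-b}.

If $\sigma=0$, then $w$ kills all semi-simple $\h'$-modules of weight
$\lambda$. It does not kill $v$, since a non-degenerate Clifford
superalgebra is simple. This proves \eqref{res-c}.
\end{proof}

\subsection{Wild blocks}\label{s6.4}

\begin{lemma}\label{lem-wild1}
Let $\cB$ be integral. If $k\geq 3$, then $\cB$ is wild. If $k\geq 4$, then
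$\cB'$ is wild.
\end{lemma}

\begin{proof}
Take $\varepsilon=0$. The block contains a weight $\lambda$ with $k$ zero
entries. Let $\mathfrak{e}$ be the span of the corresponding
$\overline{H}_i$. Taking the $\lambda$-weight space is an exact functor
from $\cF(\g)$ to $\Lambda\mathfrak{e}$-modules, and it sends $L(\lambda)$
to a module $v$ on which $\mathfrak{e}$ acts as zero.

For a homogeneous invariant polynomial $\zeta$ on $\g_{\bar 1}$, this functor
sends the class $\zeta\otimes L(\lambda)$ to
$\zeta|_{\mathfrak{e}}\otimes v$. Here we identify the cohomology of
$\Lambda\mathfrak{e}$ with $\bC[\mathfrak{e}]$. Hence
$\zeta\otimes L(\lambda)\neq 0$ whenever $\zeta|_{\mathfrak{e}}\neq 0$.
The invariants $\mathrm{tr}(x^j)$, for $j=1,\dots,k$, are algebraically
independent on $\mathfrak{e}$. So $\dim\mathcal{V}(L(\lambda))\geq k$.

For $\g'$, replace $\mathfrak{e}$ by $\mathfrak{e}\cap\g'$ and take
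$j=2,\dots,k$. This gives $\dim\mathcal{V}(L'(\lambda))\geq k-1$. Now apply
Corollary~\ref{cor-support}.
\end{proof}

\begin{lemma}\label{lem-wild2}
If $\cB$ is half-integral and $k\geq 4$, then $\cB$ and $\cB'$ are wild.
If $k=2$ and $\sigma=0$, then $\cB'$ is wild.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-layers}, applied to indicator vectors, it is
enough to find a finite full subquiver with more than twice as many arrows
as vertices.

In the first case, by (Q5), the quiver of $\cB$ modulo parity contains
arbitrarily large boxes of the lattice $\bZ^d$, where $d\geq 2$. Each
interior vertex of a box is the source of at least $2d\geq 4$ arrows within the box. By
Lemma~\ref{lem-arrows}, the same is true for $\cB'$.

In the second case, make $\cB$ odd. By (Q2), (Q3) and (Q5), its quiver
contains an infinite ray with arrows in both directions. At most one weight
of the block has a zero entry. By Lemma~\ref{lem-arrows}, the ray persists
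in the quiver of $\cB'$ modulo parity. By
Lemma~\ref{lem-res}\eqref{res-c}, each of the other weights also carries an
arrow from $S$ to $\Pi S$. So, in a long segment of the ray, each interior
vertex is the source of at least three arrows.
\end{proof}

\subsection{Tame blocks}\label{s6.5}

We will use the following consequence of adjunction. Assume that
$L'(\lambda)$ occurs exactly once in $\Res L(\lambda)$, and that it does
not occur in the restriction of any other simple module. Then
$\Ind P'(\lambda)\cong P(\lambda)$. By \eqref{eq-indres}, this implies
\begin{equation}\label{eq-length}
2\,\ell(P'(\lambda))=\ell(\Res P(\lambda)).
\end{equation}
The assumption holds in case \eqref{res-a} of Lemma~\ref{lem-res}, and
also in case \eqref{res-b} if $\cB$ is odd.

\begin{lemma}\label{lem-tame2}
If $k=2$ and $\sigma\neq 0$, then $\cB'$ is tame.
\end{lemma}

\begin{proof}
Make $\cB$ odd, so that \eqref{eq-length} holds for all weights of the
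block. If $\cB$ is half-integral, then $\ell(\Res P(\lambda))\leq 8$, by (Q5).

If $\cB$ is integral, then it is described by (Q3), and exactly one of its
weights has zero entries. By Lemma~\ref{lem-res}\eqref{res-a}, the
corresponding simple module has a self-extension, so it is $S_0$. Thus
$\Res S_0$ has length $1$, while $\Res S_i$ has length $2$, for $i>0$. The
restrictions of $P(S_0)$, of $P(S_1)$ and of the other $P(S_i)$ then have
lengths $4+4$, $2+4+2$ and $2+4+2$, respectively.

In both cases $\ell(P'(\lambda))\leq 4$, and Lemma~\ref{lem-biserial} applies.
\end{proof}

\begin{lemma}\label{lem-tame3}
If $k=1$, then $\cB'$ is semi-simple. If $k=3$, then $\cB'$ is tame.
\end{lemma}

\begin{proof}
Make $\cB$ even. Since $k$ is odd, every weight of the block has a zero
entry. So $\Res$ preserves lengths, and \eqref{eq-length} reads
$2\ell(P'(\lambda))=\ell(P(\lambda))$. If $k=1$, then $\cB$ is equivalent
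to the principal block of $\q(1)$. Hence $\ell(P(\lambda))=2$ and
$P'(\lambda)$ is simple.

Let $k=3$. By (Q2) and (Q4), the module $P(\lambda)$ has a biserial quotient
$M=P(\lambda)/\theta P(\lambda)$ with $2\ell(M)\geq\ell(P(\lambda))$.
Moreover, no subquotient of $M$ is a non-split extension of a simple module
$S$ by $\Pi S$.

We claim that, in any module of $\cB$ with the latter property, each
$\g'$-submodule is a $\g$-submodule. By induction on the length, it is
enough to consider a simple $\g'$-submodule $X$. The $\g$-submodule
generated by $X$ is a quotient of $\Ind X$. By
Lemma~\ref{lem-res}\eqref{res-a}, it cannot be the whole of $\Ind X$, so it
is simple. Its restriction is then simple too, and hence equals $X$.

Consequently, $\Res M$ is biserial, with top $L'(\lambda)$. So it is a
quotient of $P'(\lambda)$. As $\ell(\Res M)\geq\ell(P'(\lambda))$, we get
$P'(\lambda)\cong\Res M$. Now apply Lemma~\ref{lem-biserial}.
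\end{proof}

\subsection{Statement}\label{s6.6}

The category $\cF(\psq(n))$ is the direct sum of those blocks of $\sq(n)$
for which the entries of the core add up to zero. So the following theorem
also covers $\psq(n)$.

\begin{theorem}\label{thm-queer}
For a block of $\sq(n)$ with invariants $k$ and $\sigma$, set
\begin{displaymath}
r=\begin{cases}
k-1,&k\text{ is odd};\\
k,&k\text{ is even and }\sigma\neq 0;\\
k+1,&k\text{ is even and }\sigma=0.
\end{cases}
\end{displaymath}
The block is semi-simple if $r=0$. It is of finite type, but not
semi-simple, if $r=1$. It is tame, but not of finite type, if $r=2$. It is
wild if $r\geq 3$.

A block of $\q(n)$ is tame if and only if $k\leq 2$.
\end{theorem}

\begin{proof}
If $k=0$, then $\Res L(\lambda)$ is projective, by (Q1). By
Lemma~\ref{lem-res}, it is semi-simple if $\sigma\neq 0$ and uniserial of
length two if $\sigma=0$. Together with the case $k=1$ of
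Lemma~\ref{lem-tame3}, this settles $r\leq 1$.

We have $r=2$ exactly when $k=3$, or $k=2$ and $\sigma\neq 0$. These blocks
have infinitely many simple objects, and they are tame by
Lemmata~\ref{lem-tame2} and \ref{lem-tame3}. We have $r\geq 3$ exactly when
$k\geq 4$, or $k=2$ and $\sigma=0$. These blocks are wild by
Lemmata~\ref{lem-wild1} and \ref{lem-wild2}.

For $\q(n)$, wildness for $k\geq 3$ follows from the same two lemmata.
Tameness for $k\leq 2$ follows from (Q1), (Q2), (Q3), (Q5) and
Lemma~\ref{lem-biserial}.
\end{proof}

\begin{example}\label{ex-queer}
For $n=8$, the cores
\begin{displaymath}
\{7,5,1,-3,-4,-6\}\qquad\text{and}\qquad\{84,28,26,-21,-39,-78\}
\end{displaymath}
both have $k=2$, and both add up to zero. By (Q2), the corresponding blocks
of $\q(8)$ are equivalent. For the first core, $\sigma\neq 0$. For the
second one, $\sigma=0$, because $\frac1{26}=\frac1{39}+\frac1{78}$ and
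$\frac1{21}=\frac1{28}+\frac1{84}$. So the first block of $\psq(8)$ is tame
and the second one is wild.
\end{example}

\section{General results}\label{s7}

\subsection{The conjecture of Bagci, Kujawa and Nakano}\label{s7.1}

In Cartan type, support varieties are defined in \cite{BaKN} using
cohomology relative to $\fr$.

\begin{theorem}\label{thm-bkn}
Let $\g$ be classical or of Cartan type. If a block of $\cF(\g)$ contains a
module whose support variety has dimension at least three, then this block
is wild.
\end{theorem}

\begin{proof}
The classical case is Corollary~\ref{cor-support}. The Cartan type
superalgebras $W(2)$, $\widetilde{S}(2)$, $S(3)$ and $H(4)$ are classical.
For all the others, every block is wild, by Theorem~\ref{thm-cartan}.
\end{proof}

\subsection{Tame blocks of simple Lie superalgebras}\label{s7.2}

\begin{theorem}\label{thm-main}
Let $\g$ be a simple finite dimensional complex Lie superalgebra with
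$\g_{\bar 1}\neq 0$. A block of $\cF(\g)$ is tame in the following cases,
and wild in all others:
\begin{enumerate}[$($a$)$]
\item $\g$ is basic classical and the block has atypicality at most one;
\item $\g=\psq(n)$ and $k\in\{0,1,3\}$;
\item $\g=\psq(n)$, $k=2$ and $\sigma\neq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The basic classical case is quoted from \cite{Ge1,Ge2,GrS,Mar}. By
\cite{Ka}, any other $\g$ is of Cartan type, or is $\mathfrak{spe}(n)$ or
$\psq(n)$ with $n\geq 3$. These cases are Theorems~\ref{thm-cartan},
\ref{thm-peri} and \ref{thm-queer}, respectively.
\end{proof}

\end{document}
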